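# Balanced 3-manifolds: a classification, and hyperbolic realizations of every Andrews–Curtis type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagherifard and Eftekhary found one simple balanced 3-manifold that is not equivalent to $S^2\times I$. It has genus one, and both of its Andrews–Curtis invariants are the class of a certain presentation $P_0$. We show that two balanced presentations occur as the invariants of a balanced 3-manifold if and only if their abelianizations are isomorphic. Every such pair occurs for infinitely many inequivalent hyperbolic manifolds. For submanifolds of $S^3$ we characterize the genera that occur. For $P_0$, the Akbulut–Kirby presentations and the trivial presentation, every positive genus occurs. We also classify all balanced 3-manifolds up to equivalence.

## 1. Introduction

### Definitions

We work in the PL category. A *cobordism* is a compact oriented 3-manifold $M$ whose boundary components are labelled $+$ or $-$. Either of $\partial^\pm M$ may be empty. Homeomorphisms preserve labels. As in [HM1], they are not required to preserve orientation.

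A proper arc or annulus is *vertical* if it has one end on $\partial^-M$ and the other on $\partial^+M$. The *A-move* along a vertical annulus cuts $M$ along it and attaches a copy of $D^2\times I$ to each of the two resulting annuli. This is the "simplification" of [BE].

A nonempty cobordism is *balanced* if each component has exactly one positive and one negative boundary component, and these have the same genus. We call this the genus of the component. A balanced manifold is *simple* if the fundamental group of each component is normally generated by the group of either of its boundary surfaces. Balanced manifolds are *equivalent*, written $N\sim N'$, if they are related, through balanced manifolds, by homeomorphisms, A-moves and inverse A-moves.

An *AC class* is a class of finite presentations under the extended Andrews–Curtis moves and their inverses:

- multiply a relator by another relator;
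- invert or conjugate a relator;
- apply an automorphism of the free group to all relators;
- add a new letter as both a generator and a relator.

A Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ of a balanced manifold $N$ gives a balanced presentation. Its generators are the $\alpha$-curves, which lie on the negative side, and its relators are read along the $\beta$-curves. Its AC class is $\mathfrak p_\alpha(N)$. Exchanging the roles of the curves gives $\mathfrak p_\beta(N)$. We call $(\mathfrak p_\alpha(N),\mathfrak p_\beta(N))$ the *type* of $N$. It is an invariant of equivalence [B], and $N$ is simple exactly when both entries present the trivial group.

For $k,l\ge2$ put
$$P_{k,l}=\langle x,y\mid x^{-1}y^kx=y^{k+1},\ y^{-1}x^ly=x^{l+1}\rangle,$$
$$AK(k)=\langle x,y\mid x^k=y^{k+1},\ xyx=yxy\rangle .$$
These are well-known presentations of the trivial group (see [MS] for the first family), and $P_0=P_{2,2}$.

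### Previous results

Bagherifard [B] proved that a manifold equivalent to $S^2\times I$ can be reduced to copies of $S^2\times I$ by A-moves alone, and asked whether all simple balanced manifolds lie in this class. Bagherifard and Eftekhary [BE] answered no. Using a computer-assisted Heegaard Floer calculation, they showed that one genus-one manifold of type $(P_0,P_0)$ is not equivalent to $S^2\times I$. I know of no later improvement of this theorem.

Some older work is also relevant. Gadgil [G] used A-moves to study the Andrews–Curtis conjecture. Hog-Angeloni and Matveev [HM1, HM2] proved that every cobordism has a unique *root* under compressions along spheres, discs and vertical annuli. Lickorish [L], in work on splittings of $S^4$, realized pairs of balanced presentations with isomorphic abelianizations by links that are unions of two unlinks.

### New results

Let $X$ be a compact connected 3-manifold with nonempty boundary, and let $w_1,\dots,w_m\in\pi_1X$. Write $[X;w_1,\dots,w_m]$ for the AC class obtained by adding the relators $w_i$ to the presentation given by a spine of $X$.

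A *$g$-rose* is an embedded wedge of $g$ oriented circles, called its *petals*. We write $E(\cdot)$ for the exterior. For the AC class $p$ of a balanced presentation, let $H(p)$ be the abelianization of its group, and set
$$\kappa(p)=\min\{g\ge 0:\ p=[E(\Gamma);w_1,\dots,w_g]\text{ for some $g$-rose }\Gamma\subset S^3\text{ and some }w_i\}.$$
If $p$ has an $n$-generator representative, an unknotted rose shows that $\kappa(p)\le n$.

**Theorem A.** *Let $p,q$ be AC classes of balanced presentations of arbitrary groups, and let $g\ge1$. The following are equivalent.*

*(a) $H(p)\cong H(q)$ and $g\ge\max\{\kappa(p),\kappa(q)\}$.*

*(b) Some connected balanced manifold of genus $g$ and type $(p,q)$ embeds in $S^3$.*

*(c) Infinitely many pairwise inequivalent, connected, hyperbolic balanced manifolds of genus $g$ and type $(p,q)$ embed in $S^3$. None of them is equivalent to a manifold whose components all have genus less than $g$.*

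Here "hyperbolic" means that the interior is complete of finite volume if $g=1$, and that the boundary is totally geodesic if $g\ge2$.

**Corollary B.** *There are infinitely many pairwise inequivalent hyperbolic simple balanced manifolds of genus $g$ and type $(p,q)$, none equivalent to $S^2\times I$, in each of these cases:*

1. *$g\ge1$ is arbitrary, and $p,q$ are chosen independently among the trivial presentation, the $P_{k,l}$ and the $AK(k)$;*
2. *$p,q$ are any balanced presentations of the trivial group with at most $n$ generators, and $g\ge n\ge1$.*

The theorem of [BE] gives one nontrivial class in the case $g=1$, $p=q=P_0$. Corollary B gives infinitely many in every positive genus, and does so even when both invariants are trivial.

Let $R(N)$ be the root of $N$ (§2.2), and let $b(N)=\operatorname{rank}H_1(N,\partial^-N)$. Call a connected simple balanced manifold *reduced* if it has positive genus and contains no incompressible vertical annulus.

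**Theorem C.**

1. *Balanced manifolds $N,N'$ are equivalent if and only if $R(N)\cong R(N')$ and $b(N)=b(N')$.*
2. *Under disjoint union, the equivalence classes of simple balanced manifolds form the free commutative monoid on the homeomorphism types of reduced manifolds. There are infinitely many generators of each positive genus.*

The invariance of the root is due to Hog-Angeloni and Matveev. The new content of part 1 is that the root and one integer form a complete invariant.

## 2. Results used

Besides the results stated here and Fox's theorem in §6, we use the Poincaré conjecture in §8.

### 2.1. Presentations

By Wright's theorem [W] (see also [HMe]), AC classes correspond bijectively to 3-deformation classes of finite connected 2-complexes. Collapses of complexes of dimension at most three, and homotopies of attaching maps of 2-cells, are 3-deformations.

Thus $[X;w_1,\dots,w_m]$ is the class of $X$ with 2-cells attached along the $w_i$. It does not depend on the spine. It depends only on the conjugacy classes of the $w_i$, and it is unchanged by Nielsen moves on $(w_1,\dots,w_m)$.

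For balanced $N$, the groups $H(\mathfrak p_\alpha(N))=H_1(N,\partial^-N)$ and $H(\mathfrak p_\beta(N))=H_1(N,\partial^+N)$ are presented by the square matrix $(\alpha_i\cdot\beta_j)$ and its transpose. Hence
$$H_1(N,\partial^-N)\cong H_1(N,\partial^+N).\tag{1}$$

### 2.2. Roots

An *S-move* cuts along a sphere and caps off with two balls. A *D-move* cuts along a proper disc. An S-, D- or A-move is *essential* if, respectively, the sphere bounds no ball, the boundary of the disc bounds no disc in $\partial M$, or the annulus is incompressible.

**Root theorem** ([HM1, Theorem 2 and Lemmas 1 and 3]; see also [HM2]). *Every sequence of essential moves on a cobordism $M$ terminates. After components $S^3$ and $B^3$ are discarded, the result $R(M)$ of a maximal sequence is unique up to homeomorphism. No S-, D- or A-move, essential or not, changes $R(M)$.*

The last sentence follows from uniqueness, as in [HM1, Lemma 3]. An inessential S-move adds a copy of $S^3$. A puncture is removed by an S-move that splits off $B^3$. An inessential D-move is an S-move followed by a puncture. Finally, an inessential A-move followed by a suitable S-move has the same result as D-moves along the two discs obtained by compressing the annulus.

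In particular, equivalent balanced manifolds have homeomorphic roots.

### 2.3. Excellent manifolds

A compact connected orientable 3-manifold with nonempty boundary is *excellent* if it is irreducible and boundary-irreducible, is not a ball, and every proper incompressible annulus or torus in it is boundary-parallel. Excellent manifolds are hyperbolic by Thurston's theorem. We use the following results.

**(M1)** [My, Theorem 1.1]. In a compact connected orientable 3-manifold with no boundary spheres, any nonempty finite system of disjoint proper arcs is homotopic, relative to its endpoints, to one with excellent exterior.

**(M2)** [My, Lemma 2.1]. Split a compact connected orientable 3-manifold along a proper two-sided surface $F$ whose components have negative Euler characteristic. Suppose that all pieces are excellent. Suppose also that the copies of $F$, and the rest of the boundary of the pieces, are incompressible in the pieces. Then the original manifold is excellent.

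**(KH)** Kneser–Haken finiteness [J, Chapter III]. A compact orientable irreducible 3-manifold contains only boundedly many disjoint, pairwise nonparallel, closed orientable incompressible surfaces of positive genus.

## 3. Two lemmas on roses

Attach handlebodies to both boundary components of a connected balanced manifold $N$ of genus $g$. This writes $N$ as $E(\Gamma_+\cup\Gamma_-)$ for disjoint $g$-roses in a closed oriented 3-manifold $Y$. Let $V_\pm$ be the regular neighbourhood of $\Gamma_\pm$, so that $\partial V_\pm=\partial^\pm N$. Let $\gamma_i^\pm$ be the petals.

**Lemma 1.** *We have*
$$\mathfrak p_\alpha(N)=[E(\Gamma_+);\gamma_1^-,\dots,\gamma_g^-],\qquad \mathfrak p_\beta(N)=[E(\Gamma_-);\gamma_1^+,\dots,\gamma_g^+].$$

*Proof.* A Heegaard diagram builds $E(\Gamma_+)=V_-\cup N$ from $V_-$ by attaching 1-handles $a_i$ with belt circles $\alpha_i$, and then 2-handles along the $\beta_j$. This gives a spine with presentation
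$$\langle t_1,\dots,t_g,a_1,a_2,\dots\mid r_j(t,a)\rangle,$$
where $t_i$ is represented by $\gamma_i^-$. The word $r_j(1,a)$ records the intersections of $\beta_j$ with the $\alpha$-curves.

Add the relators $t_i$, use them to delete the letters $t_i$ from the $r_j$, and destabilize. The result is the presentation defining $\mathfrak p_\alpha(N)$. The second formula is symmetric. ∎

Now let $\Gamma,\Delta$ be disjoint roses in $Y$. Let $B$ be a ball that misses their vertices, meets $\Gamma$ in one proper arc $s$, and meets $\Delta$ in proper arcs $t_1,\dots,t_m$. Replace these by disjoint proper arcs $s',t_1',\dots,t_m'$ with the same respective endpoints, obtaining roses $\Gamma',\Delta'$. Define linking numbers $\ell$ of such arcs by closing them up with fixed disjoint arcs in $\partial B$.

**Lemma 2.** *Suppose that $s$ and $s'$ are each unknotted in $B$, and that $\ell(s,t_k)=\ell(s',t_k')$ for all $k$. Then there is a homeomorphism $f$ of $Y$, supported in $B$, with $f(\Gamma)=\Gamma'$, which takes each petal of $\Delta$ to a loop homotopic in $Y\setminus\Gamma'$ to the corresponding petal of $\Delta'$.*

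*Proof.* Since $s$ and $s'$ are unknotted and have the same endpoints, some homeomorphism $f$ of $B$ fixes $\partial B$ and takes $s$ to $s'$. Extend it by the identity. Then
$$\ell(s',f(t_k))=\ell(s,t_k)=\ell(s',t_k').$$
Linking number identifies $\pi_1(B\setminus s')$ with $\mathbb Z$. So $f(t_k)$ and $t_k'$ are homotopic in $B\setminus s'$ relative to their endpoints. ∎

## 4. Realizing a type

The next proposition extends the idea of Lickorish's construction [L] from unlinks to roses with prescribed knotting. The knotting is what allows genus one in Corollary B.

**Proposition 3.** *In Theorem A, (a) implies (b).*

*Proof.* Adding a small unknotted petal to a rose adds a 1-handle to its exterior. Adding the new generator to the list of relators is then a stabilization. So there are $g$-roses $\Gamma_\pm\subset S^3$ with
$$p=[E(\Gamma_+);u_1,\dots,u_g],\qquad q=[E(\Gamma_-);v_1,\dots,v_g].$$
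Put $\pi_\pm=\pi_1(S^3\setminus\Gamma_\pm)$.

**Step 1: linking matrices.** Linking with the petals identifies the abelianization of $\pi_+$ with $\mathbb Z^g$. The matrix $(\operatorname{lk}(u_i,\gamma_j^+))$ presents $H(p)$.

Nielsen moves on the $u_i$ realize all elementary row operations. Sliding, reversing and reordering petals realize all elementary column operations, without changing the exterior. We can therefore put this matrix in Smith normal form, and likewise the matrix for $q$. The two matrices have the same size and isomorphic cokernels, so
$$\operatorname{lk}(u_i,\gamma_j^+)=\operatorname{lk}(v_j,\gamma_i^-)=d_i\delta_{ij}$$
for some integers $d_i$.

**Step 2: placements.** A *placement* is a pair of orientation-preserving homeomorphisms $h_\pm$ of $S^3$ with $h_+(\Gamma_+)\cap h_-(\Gamma_-)=\emptyset$. It determines conjugacy classes
$$\bar u_i=[h_+^{-1}h_-(\gamma_i^-)]\ \text{ in }\pi_+,\qquad \bar v_j=[h_-^{-1}h_+(\gamma_j^+)]\ \text{ in }\pi_-.$$
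By Lemma 1, it suffices to find a placement with $u_i\in\bar u_i$ and $v_j\in\bar v_j$ for all $i,j$.

Start with the two roses in disjoint balls. Push petals of one through petals of the other until their linking matrix is $(d_i\delta_{ij})$. Then $\bar u_i$ and $u_i$ agree in the abelianization, as do $\bar v_j$ and $v_j$.

**Step 3: a Borromean move.** Call an element of $\pi_+$ *meridional* if it is conjugate to a meridian of a petal or to the inverse of one.

*Claim. Suppose $u\in\bar u_i$, and let $m,m'$ be meridional. The placement can be changed so that $[m,m']u\in\bar u_i$, while all other $\bar u_k$ and all $\bar v_j$ stay the same.*

We may assume that $h_+$ is the identity. Choose a base point $z$ on $h_-(\gamma_i^-)$ away from the vertex. Identify $\pi_1(S^3\setminus\Gamma_+,z)$ with $\pi_+$ along a path, chosen so that this petal represents $u$.

The elements $m,m'$ are represented by lassos along paths from $z$ to two distinct non-vertex points of $\Gamma_+$. By general position, the paths are embedded, meet only at $z$, and have interiors disjoint from both roses. A small regular neighbourhood of their union is a ball $B\cong D^2\times I$ with
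$$B\cap h_-(\Gamma_-)=s=\{z_0\}\times I,\qquad B\cap\Gamma_+=t_1\cup t_2,\quad t_k=\{z_k\}\times I.$$
The lassos can be taken inside $B$. So some loop $\omega$ in $D^2\setminus\{z_1,z_2\}$, based at $z_0$, is a commutator there and maps to $[m,m']$.

Replace $s$ by $s'=\{(\omega(\tau),\tau):\tau\in I\}$, and keep $t_1,t_2$. The new petal represents the conjugacy class of $[m,m']u$. The other petals do not move.

The arc $s'$ is monotone in the $I$-coordinate, hence unknotted. Also $\ell(s',t_k)=\ell(s,t_k)$, because $\omega$ is a commutator. Let $f$ be given by Lemma 2, with $\Gamma=h_-(\Gamma_-)$ and $\Delta=\Delta'=\Gamma_+$, and replace $h_-$ by $fh_-$. The lemma implies that $f^{-1}(\gamma_j^+)$ is homotopic to $\gamma_j^+$ in $S^3\setminus h_-(\Gamma_-)$. So every $\bar v_j$ is unchanged. This proves the claim.

**Step 4: conclusion.** Meridional elements generate $\pi_+$. The set of their commutators is closed under conjugation and inversion, so every element of $[\pi_+,\pi_+]$ is a product of such commutators.

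Finitely many applications of the claim therefore give $u_i\in\bar u_i$ for all $i$. The symmetric claim then gives $v_j\in\bar v_j$ for all $j$, without changing the $\bar u_i$. ∎

## 5. Making the manifold hyperbolic

Applying (M1) directly to one rose would preserve one invariant, but could change the other. To preserve both, we apply it to auxiliary arcs joining the two roses. The construction is in the spirit of Myers's tangle replacements and of Kawauchi's almost identical imitations [K].

**Proposition 4.** *Let $N=E(\Gamma_+\cup\Gamma_-)\subset Y$ be a connected balanced manifold of genus $g\ge1$. Then $Y$ contains infinitely many pairwise nonhomeomorphic excellent balanced manifolds with the same genus and type as $N$.*

*Proof.* Fix $n\ge1$.

**Step 1: balls with excellent complement.** In one 1-handle of $V_\pm$, choose $n$ disjoint slabs $Z_k^\pm\cong D^2\times I$, each meeting $\Gamma_\pm$ in its core. By (M1) there are disjoint vertical arcs $a_1,\dots,a_n$ in $N$ whose exterior $M$ in $N$ is excellent, where $a_k$ joins the interiors of the annuli $Z_k^\pm\cap\partial N$.

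Let $\nu(a_k)$ be a thin regular neighbourhood of $a_k$, and put
$$B_k=Z_k^-\cup\nu(a_k)\cup Z_k^+.$$
The $B_k$ are disjoint balls. Each meets each rose in one unknotted arc. The surface $F_k=B_k\cap M$ is a four-holed sphere: it is $\partial B_k$ minus the four end discs of the slabs. Each circle of $\partial F_k$ is a meridian of a 1-handle of $V_\pm$. It is therefore nonseparating in $\partial^\pm N$, and hence in $\partial M$.

**Step 2: an excellent tangle with unknotted strings.** Apply Step 1 with $n=1$ to the Hopf link in $S^3$, viewed as two 1-roses. Call the resulting excellent manifold $T$, and the four-holed sphere $F\subset\partial T$. The surface $\partial T$ is connected of genus two.

Let $B'$ be the ball complementary to the one just constructed. It meets the Hopf link in two strings $t_+,t_-$, whose exterior in $B'$ is $T$. Each string is unknotted in $B'$, since its union with an unknotted arc in the complementary ball is the unknot.

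**Step 3: insertion.** For each $k$, choose a homeomorphism $B'\to B_k$ that takes the end discs of $t_\pm$ to the end discs of $Z_k^\pm$, and centres to centres. Replace the two arcs of the roses in $B_k$ by the images of $t_\pm$.

We may alter the homeomorphism by a full twist, in a collar, of a disc in $\partial B_k$ containing exactly one positive and one negative end disc. This changes the linking number of the two new strings by $\pm1$, with either sign available. So we can make that linking number equal to the one for the old strings.

We obtain new $g$-roses in $Y$. Their exterior $N_n$ is $M$ with $n$ copies of $T$ attached, the $k$-th by a homeomorphism $F\to F_k$.

For each replacement, the hypotheses of Lemma 2 hold with either rose in the role of $\Gamma$. By Lemma 1 and §2.1, $N_n$ has the same type as $N$.

**Step 4: excellence.** The circles of $\partial F_k$ and $\partial F$ are essential in the incompressible surfaces $\partial M$ and $\partial T$. Hence the subsurfaces into which they cut $\partial M$ and $\partial T$ are not discs, and are $\pi_1$-injective in $M$ and $T$ respectively. Since $\chi(F)=-2$, (M2) shows that $N_n$ is excellent.

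**Step 5: infinitely many homeomorphism types.** Let $S_k$ be the boundary of the $k$-th copy of $T$, pushed into that copy. It is $\pi_1$-injective in $T$. Moreover $T$ is $\pi_1$-injective in $N_n$, because the gluing surfaces are $\pi_1$-injective on both sides.

So $S_1,\dots,S_n$ are disjoint closed incompressible surfaces in $N_n$. No two are parallel, because the region between them contains $\partial N_n$. By (KH), each homeomorphism type occurs for only finitely many $n$. ∎

## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Proposition 3 gives (a)⇒(b), and (c)⇒(b) is immediate.

Assume (b). Fox's theorem [F] says that a compact connected 3-dimensional submanifold of $S^3$ can be re-embedded so that its complementary regions are handlebodies. So the manifold in (b) is the exterior of two $g$-roses in $S^3$. Lemma 1 and (1) now give (a).

Proposition 4 gives infinitely many pairwise nonhomeomorphic excellent manifolds in $S^3$ of genus $g$ and type $(p,q)$. A vertical annulus is never boundary-parallel. So these manifolds admit no essential move, and each is its own root. By the root theorem they are pairwise inequivalent.

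Finally, no S-, D- or A-move increases the largest genus of a boundary component. So any manifold with one of these roots has a boundary component of genus at least $g$. This proves (c). ∎

Corollary B(2) follows from Theorem A and the bound $\kappa\le n$. The trivial class has $\kappa=0$, so Corollary B(1) follows from the next lemma.

**Lemma 5.** *$\kappa(AK(k))\le1$ and $\kappa(P_{k,l})\le1$.*

*Proof.* The exterior $E_k$ of the $(k,k+1)$ torus knot is a union of two solid tori along an annulus. It has a spine with presentation $\langle u,y\mid u^k=y^{k+1}\rangle$, and $u^{-1}y$ is conjugate to a suitably oriented meridian [BZ, Chapter 3]. Adding the relator $uyu=yuy$ gives $AK(k)$.

Similarly, $E_l$ has a spine with presentation $\langle v,x\mid v^l=x^{l+1}\rangle$, in which $x^{-1}v$ is conjugate to an oriented meridian. Glue $E_k$ to $E_l$ along meridional annuli, matching these two oriented meridians. The result $X$ is the exterior of a connected sum of two torus knots in $S^3$.

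This gluing amounts to attaching one 1-handle and one 2-handle to $E_k\sqcup E_l$. The 2-handle equates conjugates of $u^{-1}y$ and $x^{-1}v$, taken in their respective free factors. After inner automorphisms of those two factors, the presentation of a spine of $X$ becomes
$$\langle u,y,v,x\mid u^k=y^{k+1},\ v^l=x^{l+1},\ u^{-1}y=x^{-1}v\rangle.$$
Add the single relator $u=x^{-1}yx$ and use it to eliminate $u$. The third relation becomes
$$v=x(x^{-1}y^{-1}x)y=y^{-1}xy.$$
Use this to eliminate $v$. Both eliminations are sequences of extended Andrews–Curtis moves. The remaining relations are $x^{-1}y^kx=y^{k+1}$ and $y^{-1}x^ly=x^{l+1}$. ∎

**Example.** Take any hyperbolic two-component link with unknotted components and linking number $\pm1$, such as the two-bridge link with fraction $14/3$. By Lemma 1, its exterior is simple and both of its invariants are trivial. It is its own root, so it is not equivalent to $S^2\times I$.

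## 7. Proof of Theorem C(1)

Call a nonempty cobordism *spanning* if each component has boundary of both signs. A-moves preserve this property. Let $[M]$ denote the class of a spanning cobordism under homeomorphisms, A-moves and their inverses, where now all spanning cobordisms are allowed as intermediate steps.

A *tube* is a regular neighbourhood $D^2\times I$ of a vertical arc. Put $O=S^2\times I$. The A-move along the frontier of a tube turns $M$ into $M\sqcup O$. So the classes $[M]$ form a commutative monoid under disjoint union, with zero $[O]$.

Suppose that an A-move along $C$ turns $M$ into $M'$, attaching the tubes $U_1,U_2$. Then
$$M/\partial^\pm M\ \simeq\ M/(\partial^\pm M\cup C)\ \cong\ M'/(\partial^\pm M'\cup U_1\cup U_2)\ \simeq\ M'/\partial^\pm M'.\tag{2}$$
Hence $b^\pm(M)=\operatorname{rank}H_1(M,\partial^\pm M)$ are additive invariants of $[M]$. For balanced $N$, both equal $b(N)$, by (1). Together with the root theorem, this proves the "only if" direction of Theorem C(1).

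For the converse, we first show that unbalanced intermediate steps do no harm.

**Lemma 6.** *If $N,N'$ are balanced and $[N]=[N']$, then $N\sim N'$.*

*Proof.* The inverse of an A-move is a *join*: remove two disjoint tubes and glue their frontiers. A *system* in a spanning cobordism $M$ is a finite set $\mathcal S$ of pairs of tubes, all disjoint, together with gluing maps. Let $M_{\mathcal S}$ be the result of all these joins.

Call $\mathcal S$ *complete* if $\partial^+M_{\mathcal S}$ and $\partial^-M_{\mathcal S}$ are both connected. Every system extends to a complete one, since every boundary component meets a vertical arc that avoids the given tubes. Every extension of a complete system is complete.

Suppose $[M]=[N]$. A-moves preserve $\chi(\partial^+M)-\chi(\partial^-M)$, so this number is zero. Hence $M_{\mathcal S}$ is balanced whenever $\mathcal S$ is complete.

Two complete systems $\mathcal S,\mathcal S'$ can be made disjoint by isotopy: put the core arcs in general position and shrink the tubes. Performing one join at a time gives
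$$M_{\mathcal S}\sim M_{\mathcal S\cup\mathcal S'}\sim M_{\mathcal S'}.$$
So the $\sim$-class $c(M)$ of $M_{\mathcal S}$ does not depend on the complete system.

If an A-move turns $M$ into $M'$, extend the pair of new tubes to a complete system in $M'$. The additional pairs form a complete system in $M$ with the same result. Hence $c(M)=c(M')$, and therefore $c(N)=c(N')$.

Finally, a balanced manifold $N$ lies in $c(N)$. Indeed, joining its components one after another passes only through balanced manifolds. ∎

For any cobordism $M$, define $M^\circ$ as follows. For each component and each sign missing from its boundary, remove an open ball and give the new sphere that sign. Thus $(S^3)^\circ\cong(B^3)^\circ\cong O$. We set $[\emptyset^\circ]=0$.

Let $e_\pm$ be the class of $O$ with one extra puncture of sign $\pm$, and let
$$\mathcal E=\{ie_++je_-:\ i,j\ge0\}.$$
The pair $(b^+,b^-)$ equals $(1,0)$ on $e_+$ and $(0,1)$ on $e_-$.

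**Lemma 7.** *For every cobordism $M$, we have $[M^\circ]\in[R(M)^\circ]+\mathcal E$.*

*Proof.* Suppose that $L^*$ is obtained from a spanning cobordism $L$ by an operation performed within one or two disjoint tubes, away from their frontiers. The operations we need are puncturing, connected sum, boundary sum and attaching a 1-handle. A-moves along the frontiers give
$$[L^*]=[L]+[W],\tag{3}$$
where $W$ is the result of the same operation on one or two copies of $O$.

In particular, puncturing a spanning cobordism adds $e_+$ or $e_-$ to its class. So every spanning punctured 3-sphere has its class in $\mathcal E$.

It suffices to prove that $[M^\circ]\in[M'^\circ]+\mathcal E$ when $M$ is connected and a single move turns $M$ into $M'$. There are four cases.

*Case 1: an A-move.* Then $M$ and $M'$ are spanning, and $[M]=[M']$.

*Case 2: a nonseparating sphere or disc.* Then $M'$ is connected, and its boundary has the same signs as that of $M$. We obtain $M^\circ$ from $M'^\circ$ by a self-connected sum or by attaching a 1-handle. Either operation takes place in two tubes. In (3), $W$ is $O\#O$ or $O\natural O$. Both are punctured 3-spheres, so $[W]\in\mathcal E$.

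*Case 3: $M=M_1\#M_2$ or $M=M_1\natural M_2$, where $M'=M_1\sqcup M_2$ and every sign on $\partial M_2$ also occurs on $\partial M_1$.* Then $M^\circ$ is the corresponding sum of $M_1^\circ$ and $M_2$. This sum can be formed in one tube of $M_1^\circ$. In (3), $W$ is $O\#M_2$ or $O\natural M_2$. Each is $M_2^\circ$ with zero or more extra punctures. So $[M^\circ]\in[M_1^\circ]+[M_2^\circ]+\mathcal E$.

*Case 4: the remaining case.* The two sides of a separating disc always share a sign, so Case 3 covers all separating discs. Up to renumbering, we are left with $M=M_1\#M_2$, where $\partial M_1$ is nonempty and positive and $\partial M_2$ is nonempty and negative. Here $M^\circ=M$.

Divide the summing sphere into discs $D_1,D_2$ with common boundary. Let $\dot M_i$ be the side of this sphere belonging to $M_i$. In $\dot M_i$ choose a solid cylinder $U_i$ running from $D_i$ to $\partial M_i$. The lateral annuli of $U_1$ and $U_2$ together form a vertical annulus in $M$.

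One side of this annulus is $\overline{\dot M_1\setminus U_1}\cup_{D_2}U_2$. The A-move attaches $D^2\times I$ to it. One half of $D^2\times I$ refills $U_1$. The other half, together with $U_2$, forms a collar on the summing sphere, ending in a negative boundary sphere. So this side becomes $M_1^\circ$. Symmetrically, the other side becomes $M_2^\circ$. Thus $[M]=[M_1^\circ]+[M_2^\circ]$. ∎

Now let $N$ be balanced. By Lemma 7,
$$[N]=[R(N)^\circ]+ie_++je_-$$
for some $i,j\ge0$. Applying $b^\pm$ gives
$$i=b(N)-b^+(R(N)^\circ),\qquad j=b(N)-b^-(R(N)^\circ).$$
So $R(N)$ and $b(N)$ determine $[N]$. By Lemma 6, they determine $N$ up to equivalence. This proves Theorem C(1). ∎

## 8. Proof of Theorem C(2)

**Lemma 8.**

1. *An A-move turns a simple balanced manifold into a simple balanced manifold.*
2. *A connected simple balanced manifold of genus zero is $S^2\times I$. One of positive genus has no essential sphere or disc.*

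*Proof.* Let $N$ be simple. Then $H_1(N,\partial^\pm N)=0$, and by duality $H_2(N,\partial^\pm N)\cong H^1(N,\partial^\mp N)=0$. The relative groups in degrees $0$ and $3$ vanish too. So both boundary inclusions are homology isomorphisms. The spaces $N/\partial^\pm N$ are simply connected, hence contractible.

Conversely, suppose that both quotients of a spanning cobordism are contractible. It is then balanced by homology, and simple by van Kampen's theorem. Part 1 now follows from (2).

For part 2, let $N$ be connected. In genus zero it is simply connected, so it is $S^2\times I$ by the Poincaré conjecture. Suppose the genus is positive. Every sphere or proper disc in $N$ misses one of $\partial^\pm N$. That surface carries $H_1(N)$, so the sphere or disc separates $N$.

Suppose a sphere separates $\partial^-N$ from $\partial^+N$. Simplicity forces both free factors of $\pi_1N$ to be trivial, contradicting $H_1(N)\ne0$. Any other sphere bounds a region missing $\partial N$. Simplicity forces that region to be simply connected, so it is a ball.

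Suppose $D$ is an essential disc, say with $\partial D\subset\partial^+N$. Let $W$ be the side of $D$ that misses $\partial^-N$. Then $\partial W=D\cup F$, where $F\subset\partial^+N$ has one boundary circle and positive genus. The group $H_1(\partial W)\cong H_1(F)$ injects into $H_1(\partial^+N)\cong H_1(N)$, and hence into $H_1(W)$. This is impossible, since the kernel of $H_1(\partial W)\to H_1(W)$ has half the rank of $H_1(\partial W)$. ∎

Given a simple balanced manifold, perform essential A-moves for as long as possible. By Lemma 8, the result is a disjoint union of reduced manifolds and copies of $S^2\times I$. So reduced manifolds generate the monoid.

Again by Lemma 8, a disjoint union of reduced manifolds is its own root. Two such unions are therefore equivalent only if they are homeomorphic. So the monoid is free.

The excellent manifolds behind Corollary B(1) are reduced, which gives infinitely many generators of each positive genus. This proves Theorem C(2). ∎

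## 9. A remark on the genus

These results do not decide the stable Andrews–Curtis conjecture. That conjecture says that $\kappa(p)=0$ for every balanced presentation $p$ of the trivial group.

I also do not know whether the condition $g\ge n$ in Corollary B(2) can be replaced by a universal bound. The following observation shows what such a bound would imply, even without any embedding in $S^3$.

**Proposition 9.** *If $N$ is connected, simple and balanced of genus $g$, then $\mathfrak p_\alpha(N)$ and $\mathfrak p_\beta(N)$ become equal after $2g$ empty relators are added to each.*

*Proof.* Choose a point of a Heegaard surface away from all the curves, and let $X$ be the exterior of the product arc through it. Let $s^\pm$ be a free basis, of size $2g$, for the fundamental group of the punctured surface $X\cap\partial^\pm N$.

The proof of Lemma 1, with a collar of that surface in place of $V_\pm$, gives $\mathfrak p_\alpha(N)=[X;s^-]$ and $\mathfrak p_\beta(N)=[X;s^+]$. Both present the trivial group. So in $[X;s^-,s^+]$, either of the two lists consists of consequences of the remaining relators, and can be replaced by empty words. ∎

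A universal genus bound would therefore make any two balanced presentations of the trivial group equivalent after adding a fixed number of empty relators.
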